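\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[vcentermath,enableskew]{youngtab}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\B}{\mathbf{B}}
\newcommand{\qn}{\mathfrak{q}(n)}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\ob}{\overline{1}}

\title[Decomposition tableaux and queer crystals]
{A short proof of the decomposition tableau model for queer crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grantcharov, Jung, Kang, Kashiwara and Kim proved that the semistandard
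decomposition tableaux of shape $\la$ form the crystal of the irreducible
$U_q(\qn)$-module with highest weight $\la$. We give a short proof of their
theorem. Stability under the Kashiwara operators follows by cutting a hook word
into two monotone words. Connectedness follows from the fact that every
connected crystal of words contains a word ending in $1$.
\end{abstract}

\maketitle

\section*{Introduction}

The irreducible summands $V(\la)$ of the tensor powers of the vector
representation of the quantum queer superalgebra $U_q(\qn)$ are indexed by the
strict partitions $\la$ with at most $n$ parts. Grantcharov, Jung, Kang,
Kashiwara and Kim constructed a crystal $B(\la)$ for each of these modules in
\cite{G1}. In \cite[Theorem 2.5]{G2} they identified $B(\la)$ with the set
$\B(\la)$ of \emph{semistandard decomposition tableaux} of shape $\la$, a variant
of tableaux introduced by Serrano \cite{Se}, and they determined its highest and
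lowest weight vectors. This model was later extended to skew shapes by Choi and
Kwon \cite{CK} and to primed entries by Marberg and Tong \cite{MT}. A different
model, on shifted tableaux, is studied in \cite{AO,Hi}.

The proof in \cite{G2}, which is also the one outlined in the survey \cite{JK},
has two parts. Stability of $\B(\la)$ under the Kashiwara operators is checked by
repairing hook subwords, in a long series of cases that depend on the operator
and on the position of the altered letter. Connectedness is deduced from a
classification of the lowest weight vectors among all words, which is derived
from the recursive description of highest weight vectors in \cite{G1}.

Our aim is to prove the whole theorem (Theorem \ref{th:main} below) with neither
the case analysis nor the classification. Two observations replace them.

\begin{enumerate}[(a)]
\item A hook word is any weakly decreasing word followed by any strictly
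increasing word; there is no condition at the junction. The maximal length of a
hook subword is therefore computed from two classical $\gl(n)$-invariants, and
the stability of $\B(\la)$ follows.
\item The last letter of a word can always be lowered to $1$ within its
connected component. The first row of a tableau is then weakly decreasing, so the
operators $\tf_i$ turn it into $n\cdots n$. Induction on $n$ gives connectedness.
\end{enumerate}

Both steps are proved here directly from the rules for the operators on words.
The only outside result we need is the structure theorem for $B(\la)$ from
\cite{G1}, on which the original proof also depends. It makes no reference to
tableaux, and we apply it only after $\B(\la)$ has been shown to be a connected
crystal.

Some of the ingredients are not new. Lemma \ref{le:monotone} is a well-known
consequence of Schensted's theorem \cite{Sch} and of the Lascoux--Sch\"utzenberger
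theory of operators on words \cite{LLT}; we include a direct proof. The idea of
comparing hook subwords before and after a Kashiwara operator comes from
\cite{G2}, and our treatment of the odd operators in Proposition \ref{pr:hook}
condenses the one given there. We have not found the use of (a), or the argument
for (b), in the literature. The closest work to (b) that we know is the explicit
description of odd operators on $\gl(n)$-highest weight words in \cite{GHPS},
which we do not use.

Section 1 recalls the crystal structure on words and proves two lemmas about it.
Section 2 contains the proof of the theorem and, for completeness, the deduction
of the shifted Littlewood--Richardson rule from it.

\section{Queer crystals of words}

\subsection{Kashiwara operators}
Fix $n\ge2$, and let $\B=\{1,\dots,n\}$ be the crystal of the vector
representation. We write the elements of $\B^{\otimes N}$ as words of length $N$.
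The weight of a word is $\sum m_i\epsilon_i$, where $m_i$ is the number of its
letters equal to $i$. A \emph{subword} is a subsequence, and a \emph{factor} is a
subword made of consecutive letters. On words, the tensor product rule
\cite[Theorem 2.7]{G1} takes the following form.

\smallskip
\emph{Even operators.} Let $1\le i<n$. Read each $i$ as a left parenthesis and
each $i+1$ as a right parenthesis, and pair them in the usual way. The unpaired
letters form a word $(i+1)\cdots(i+1)\,i\cdots i$. The operator $\tf_i$ changes
the leftmost unpaired $i$ into $i+1$, and $\te_i$ changes the rightmost unpaired
$i+1$ into $i$. The result is $0$ if there is no such letter. Neither operator
alters the pairs.

\smallskip
\emph{Odd operators.} Find the last letter of the word that lies in $\{1,2\}$. If
it is $1$, then $\tf_{\ob}$ changes it into $2$. If it is $2$, then $\te_{\ob}$
changes it into $1$. In all other cases the result is $0$.

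\smallskip
For $i=1,\dots,n-1,\ob$, the operators $\te_i$ and $\tf_i$ are mutually inverse
where they are nonzero. Connectedness always refers to these operators. If $g$ is
one of them, then $g(x\otimes y)$ is $gx\otimes y$ or $x\otimes gy$. Hence
\begin{equation}\label{eq:local}
\text{if $gw\ne0$, then $g$ replaces each factor $y$ of $w$ by $y$ or by $gy$.}
\end{equation}

\subsection{The crystals $B(\la)$}
Let $\Lambda^+$ be the set of strict partitions with at most $n$ parts, viewed as
weights $\la=\sum\la_i\epsilon_i$. The symmetric group acts on a $\qn$-crystal by
operators $S_\sigma$, which permute the weights accordingly. The simple
reflection $s_i$ acts by reversing each $i$-string. We write $w_0$ for the
longest element. For $2\le i<n$, put
$$\te_{\overline i}=S_{\sigma_i}^{-1}\te_{\ob}S_{\sigma_i},\qquad
\tf_{\overline i}=S_{\sigma_i}^{-1}\tf_{\ob}S_{\sigma_i},\qquad
\sigma_i=s_2\cdots s_i\,s_1\cdots s_{i-1}.$$
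On any given element, all these operators act as products of the $\te_i$ and
$\tf_i$ $(i=1,\dots,n-1,\ob)$. An element $b$ is a \emph{highest weight vector}
if $\te_ib=\te_{\overline i}b=0$ for $1\le i<n$. It is a \emph{lowest weight
vector} if $S_{w_0}b$ is a highest weight vector.

\begin{theorem}[{\cite[Theorem 4.6]{G1}}]\label{th:known}
For $\mu\in\Lambda^+$, the crystal $B(\mu)$ of $V(\mu)$ is connected. It has
exactly one element $b_\mu$ of weight $\mu$, and $b_\mu$ is its only highest
weight vector. Moreover, $\B\otimes B(\mu)$ is isomorphic to the disjoint union
of the $B(\mu+\epsilon_j)$ with $\mu+\epsilon_j\in\Lambda^+$.
\end{theorem}

In particular, each connected component of $\B^{\otimes N}$ is isomorphic to some
$B(\mu)$. Since $V(\mu)$ is a highest weight module, every weight of $B(\mu)$ is
at most $\mu$ in the dominance order $\le$.

\subsection{Two lemmas on words}
Let $d(w)$ be the maximal length of a weakly decreasing subword of $w$, and let
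$c(w)$ be the maximal length of a strictly increasing subword.

\begin{lemma}\label{le:monotone}
If $g$ is an even operator and $gw\neq0$, then $d(gw)=d(w)$ and $c(gw)=c(w)$.
\end{lemma}

\begin{proof}
Let $g$ be $\te_i$ or $\tf_i$. Suppose first that $w$ has only the letters $i$
and $i+1$, and that it has length $N$ and $p$ pairs. Then $c(w)$ is $2$ if $p>0$,
and is $1$ otherwise. Also $d(w)=N-p$. Indeed, a weakly decreasing subword misses
a letter of each pair. To attain the bound, cut $w$ just after its last unpaired
$i+1$ (at the beginning if there is none), and take every $i+1$ before the cut
and every $i$ after it. As $g$ preserves $p$, the lemma holds in this case.

In general, the letters $i$ and $i+1$ of a monotone subword of $w$ form one block
$t$ of that subword. Apply \eqref{eq:local} and the first case to the factor of
$w$ spanned by $t$, ignoring its other letters. We see that in $gw$ the block $t$
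can be replaced by one of the same length and monotonicity, in the letters $i$
and $i+1$. So $g$ does not decrease $d$ or $c$, and neither does its inverse.
\end{proof}

\begin{lemma}\label{le:last}
Every connected component of $\B^{\otimes N}$ $(N\ge1)$ contains a word whose
last letter is $1$.
\end{lemma}

\begin{proof}
It suffices to connect a word ending in $b\ge2$ to a word ending in $b-1$. Apply
$\tf_1,\dots,\tf_{b-1}$ for as long as possible. This does not affect the last
letter. In the resulting word $w$, each letter $i<b$ is paired with a later
$i+1$. Thus
\begin{equation}\label{eq:ballot}
\text{for $i<b$, no suffix of $w$ has more letters $i$ than letters $i+1$.}
\end{equation}
Let $a$ be the smallest letter of $w$ other than $1$. By \eqref{eq:ballot}, all
of $a,a+1,\dots,b$ occur in $w$. We shall lower by one the last $a$ of $w$, then
the last $a+1$, and so on up to the last $b$, which is the last letter of $w$.

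If $a=2$, the last letter in $\{1,2\}$ is a $2$ by \eqref{eq:ballot}, and
$\te_{\ob}$ lowers it. If $a>2$, there is no letter $a-1$, so $\te_{a-1}$ lowers
the last $a$.

Now suppose that we have just lowered the last $i$, where $a\le i<b$. Apart from
this missing $i$, the letters $i$ and $i+1$ are as in $w$. Assume that the last
$i+1$ is now paired. Then the suffix beginning at its partner has at least as
many letters $i$ as letters $i+1$. The same suffix of $w$ has one more $i$,
namely the missing one, which contradicts \eqref{eq:ballot}. So the last $i+1$ is
unpaired, and $\te_i$ lowers it.
\end{proof}

\section{Semistandard decomposition tableaux}

\subsection{The realization of $B(\la)$}

\begin{definition}[\cite{G2}, after \cite{Se}]
A word $u_1\cdots u_N$ is a \emph{hook word} if
$$u_1\ge\cdots\ge u_k<u_{k+1}<\cdots<u_N\quad\text{for some $1\le k\le N$.}$$
Let $\la\in\Lambda^+$ have $r\ge1$ nonzero parts. A \emph{semistandard
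decomposition tableau} of shape $\la$ is a filling of the shifted diagram of
$\la$ by letters of $\B$ whose rows $v_1,\dots,v_r$ satisfy two conditions: each
$v_k$ is a hook word, and for $k<r$ no hook subword of $v_{k+1}v_k$ is longer
than $v_k$. We identify the tableau with the word $v_r\cdots v_1$, and we write
$\B(\la)\subset\B^{\otimes|\la|}$ for the set of these tableaux.
\end{definition}

Let $h(w)$ be the maximal length of a hook subword of $w$. A word $v_r\cdots v_1$
with $v_k$ of length $\la_k$ lies in $\B(\la)$ exactly when
\begin{equation}\label{eq:def}
h(v_k)=\la_k\quad(k\le r)\qquad\text{and}\qquad h(v_{k+1}v_k)=\la_k\quad(k<r).
\end{equation}
In that case every letter $x$ of $v_{k+1}$ is smaller than the first letter of
$v_k$, since otherwise $xv_k$ would be a hook word. Hence
\begin{equation}\label{eq:bound}
\text{the letters in row $k$ are at most $n-k+1$.}
\end{equation}

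\begin{prop}\label{pr:hook}
If $g$ is an even or odd operator and $gw\ne0$, then $h(gw)=h(w)$.
\end{prop}

\begin{proof}
A nonempty word is a hook word if and only if it is a weakly decreasing word
followed by a strictly increasing word, either of which may be empty. Therefore
$$h(w)=\max_{w=xy}\bigl(d(x)+c(y)\bigr).$$
By \eqref{eq:local} and Lemma \ref{le:monotone}, an even operator preserves each
term of this maximum.

An odd operator changes a letter $a\in\{1,2\}$ into the other letter
$a'\in\{1,2\}$, and all later letters are at least $3$. Let $xay$ be a hook
subword passing through this letter. In a hook word, an ascent is followed only
by ascents. So $y$ is strictly increasing, and $x$ is weakly decreasing because
an ascent in $x$ would force $a\ge3$. Thus $x\cdot a'y$ is again a hook word. So
$g$ does not decrease $h$, and neither does its inverse.
\end{proof}

Let $L^\la$ be the filling whose $k$-th row is $(n-k+1)^{\la_k}$; it has weight
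$w_0\la$. Let $T^\la$ be the filling in which the $j$-th letter of the $k$-th row
is
$$t_{k,j}=\#\{\,l\ge k\;;\;\la_l\ge j\,\}\qquad(1\le j\le\la_k).$$
Its $k$-th row is thus
$(r-k+1)^{\la_r}(r-k)^{\la_{r-1}-\la_r}\cdots1^{\la_k-\la_{k+1}}$. The letter $i$
occurs as a $j$-th letter once if $j\le\la_i$, and never otherwise. So $T^\la$
has weight $\la$.

\begin{example}
For $n=3$ and $\la=(5,3,1)$,
$$T^\la=\young(32211,:211,::1)\,,\qquad L^\la=\young(33333,:222,::1)\,.$$
\end{example}

\begin{theorem}[{\cite[Theorem 2.5]{G2}}]\label{th:main}
Let $\la\in\Lambda^+$.
\begin{enumerate}[{\rm(a)}]
\item The Kashiwara operators preserve $\B(\la)\cup\{0\}$, so $\B(\la)$ is an
abstract $\qn$-crystal.
\item The only highest weight vector of $\B(\la)$ is $T^\la$, and the only lowest
weight vector is $L^\la$.
\item The $\qn$-crystals $\B(\la)$ and $B(\la)$ are isomorphic.
\end{enumerate}
\end{theorem}

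\begin{proof}
The conditions \eqref{eq:def} prescribe the value of $h$ on certain factors. They
are preserved by \eqref{eq:local} and Proposition \ref{pr:hook}, which proves
(a). We prove (b) and (c) together.

\smallskip
\emph{Step 1: every $T\in\B(\la)$ is connected to $L^\la$.}
We use induction on $n$. By (a) and Lemma \ref{le:last}, we may assume that $T$
ends in $1$. Its first row is then a hook word ending in $1$, so it is weakly
decreasing. Apply $\tf_1,\dots,\tf_{n-1}$ for as long as possible. The first row
stays weakly decreasing, by \eqref{eq:local} and Lemma \ref{le:monotone}. It now
ends in $n$, because a final letter $i<n$ would be unpaired. Hence it equals
$n^{\la_1}$.

By \eqref{eq:bound}, the other rows form a semistandard decomposition tableau
$T'$ in the letters $1,\dots,n-1$. If $T'$ is empty or $n=2$, we have reached
$L^\la$. Otherwise, the operators of $\mathfrak q(n-1)$ ignore the letter $n$, so
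they act on $T'n^{\la_1}$ as they do on $T'$. The induction hypothesis for $T'$
now connects $T'n^{\la_1}$ to $L^\la$.

\smallskip
\emph{Step 2: $T^\la\in\B(\la)$.}
The rows of $T^\la$ are weakly decreasing, so it suffices to consider a hook
subword of $v_{k+1}v_k$ that meets both rows. Suppose that it passes from the
$j$-th letter of $v_{k+1}$ to the $j'$-th letter of $v_k$. If this step is an
ascent, the subword must end there, and its length is at most
$\la_{k+1}+1\le\la_k$. If not, then $t_{k,j'}\le t_{k+1,j}<t_{k,j}$. Hence
$j'>j$, and the length is again at most $\la_k$.

\smallskip
\emph{Step 3: the highest weight.}
By (a) and Steps 1 and 2, $\B(\la)$ is a connected component of
$\B^{\otimes|\la|}$ containing $T^\la$ and $L^\la$. By Theorem \ref{th:known}, it
is isomorphic to some $B(\mu)$. Since $T^\la$ has weight $\la$, we have
$\la\le\mu$. On the other hand, the tableau corresponding to $S_{w_0}b_\mu$ has
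$\mu_1+\cdots+\mu_k$ letters greater than $n-k$, and by \eqref{eq:bound} they all
lie in its first $k$ rows. Hence $\mu\le\la$, which proves (c).

Finally, $T^\la$ and $S_{w_0}L^\la$ both have weight $\la$. By Theorem
\ref{th:known}, both correspond to the unique highest weight vector $b_\la$. This
proves (b).
\end{proof}

\begin{example}
Let $n=3$ and $\la=(3,1)$, and take the tableau with rows $v_1=213$ and $v_2=1$.
Two rounds of the procedure in Lemma \ref{le:last} give
$$1213\xrightarrow{\tf_1}1223\xrightarrow{\tf_2}1323
\xrightarrow{\te_{\ob}}1313\xrightarrow{\te_2}1312
\xrightarrow{\tf_1}2312\xrightarrow{\te_{\ob}}2311.$$
The first row $311$ is now weakly decreasing, and
$\tf_2^{\,2}\tf_1^{\,2}(2311)=2333=L^\la$.
\end{example}

\subsection{Tensor products}
The shifted Littlewood--Richardson rule of \cite[\S2.2]{G2} is a consequence of
Theorem \ref{th:main}. We recall the deduction, which is essentially the one in
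\cite{G2}. It uses one further result, not needed above: the highest weight
vectors of $\B\otimes B(\mu)$ are the elements
$1\otimes\tf_1\cdots\tf_{j-1}b_\mu$ with $\mu+\epsilon_j\in\Lambda^+$
\cite[Theorem 4.6(c)]{G1}.

\begin{corollary}
Let $\la,\mu,\nu\in\Lambda^+$. The multiplicity of $\B(\nu)$ in
$\B(\la)\otimes\B(\mu)$ is the number of $u_1\cdots u_N\in\B(\la)$ such that
$$\mu+\epsilon_{n-u_N+1}+\cdots+\epsilon_{n-u_k+1}$$
lies in $\Lambda^+$ for $1\le k\le N$ and equals $\nu$ for $k=1$.
\end{corollary}

\begin{proof}
Write $S_{w_0}(1\otimes\tf_1\cdots\tf_{j-1}b_\mu)=a\otimes b$. This element is
killed by every even $\tf_i$, and hence so is $b$. Since $b$ lies in the
$\gl(n)$-component of $b_\mu$, we get $b=S_{w_0}b_\mu$, and then $a=n-j+1$ by
comparing weights. By induction on $N$, the lowest weight vectors of
$\B^{\otimes N}\otimes\B(\mu)$ are therefore the elements
$u_1\cdots u_N\otimes L^\mu$ for which all the displayed weights lie in
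$\Lambda^+$. By Theorem \ref{th:main}, $\B(\la)\otimes\B(\mu)$ is a union of
components of this crystal. It remains to count its lowest weight vectors of
weight $w_0\nu$.
\end{proof}

\begin{thebibliography}{GHPS}

\bibitem[AO]{AO} S. Assaf and E. K. Oguz, \emph{A local characterization of
crystals for the quantum queer superalgebra}, arXiv:1803.06317.

\bibitem[CK]{CK} S.-I. Choi and J.-H. Kwon, \emph{Crystals and Schur $P$-positive
expansions}, Electron. J. Combin. \textbf{25} (2018), no.~3, P3.7.

\bibitem[GHPS]{GHPS} M. Gillespie, G. Hawkes, W. Poh and A. Schilling,
\emph{Characterization of queer supercrystals}, arXiv:1809.04647.

\bibitem[G1]{G1} D. Grantcharov, J. H. Jung, S.-J. Kang, M. Kashiwara and M. Kim,
\emph{Crystal bases for the quantum queer superalgebra}, J. Eur. Math. Soc.
\textbf{17} (2015), 1593--1627.

\bibitem[G2]{G2} D. Grantcharov, J. H. Jung, S.-J. Kang, M. Kashiwara and M. Kim,
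\emph{Crystal bases for the quantum queer superalgebra and semistandard
decomposition tableaux}, Trans. Amer. Math. Soc. \textbf{366} (2014), 457--489.

\bibitem[Hi]{Hi} T. Hiroshima, \emph{$\mathfrak q$-crystal structure on primed
tableaux and on signed unimodal factorizations of reduced words of type $B$},
arXiv:1803.05775.

\bibitem[JK]{JK} J. H. Jung and S.-J. Kang, \emph{Quantum queer superalgebras},
arXiv:1307.8289.

\bibitem[LLT]{LLT} A. Lascoux, B. Leclerc and J.-Y. Thibon, \emph{The plactic
monoid}, Chapter 5 of M. Lothaire, Algebraic Combinatorics on Words, Cambridge
University Press, 2002.

\bibitem[MT]{MT} E. Marberg and K. H. Tong, \emph{Primed decomposition tableaux
and extended queer crystals}, arXiv:2312.15409.

\bibitem[Sch]{Sch} C. Schensted, \emph{Longest increasing and decreasing
subsequences}, Canad. J. Math. \textbf{13} (1961), 179--191.

\bibitem[Se]{Se} L. Serrano, \emph{The shifted plactic monoid}, Math. Z.
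\textbf{266} (2010), 363--392.

\end{thebibliography}

\end{document}
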